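\documentclass[reqno]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb, indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A short proof of the characterisation of series-reduced trees with extremal subtree density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Haslegrave \cite{Has14} determined which sequences of series-reduced trees have average subtree
density tending to $\frac12$, and which have density tending to $\frac34$. We give a short,
self-contained proof of both results, by summing over the branches that a random subtree leaves out.
\end{abstract}

\section{Introduction}
A \textit{subtree} of a tree $T$ is a nonempty set of vertices inducing a connected subgraph. Let
$\mu(T)$ be the mean order of a subtree, and let $D(T)=\mu(T)/|V(T)|$ be the \textit{average subtree
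density}. The study of these quantities goes back to Jamison \cite{Jam83}.

A vertex of degree at least two is \textit{internal}, and a \textit{twig} is an internal vertex with at
most one internal neighbour. Let $\mathcal{T}_3$ be the class of \textit{series-reduced} trees, meaning
those with at least four vertices and no vertex of degree two. Vince and Wang \cite{VW10} proved that
$\frac12\le D(T)<\frac34$ on this class, the lower bound having been conjectured by Jamison, and they asked
which sequences approach the two bounds. Haslegrave \cite{Has14} gave the answer. The limit is $\frac12$
exactly when the proportion of leaves tends to $1$, and it is $\frac34$ exactly when the proportions of
leaves and twigs tend to $\frac12$ and $0$ respectively.

Most of the work in \cite{Has14} goes into lower bounds. It is first shown that some vertex can serve as a
root, in the sense that the subtrees containing it have mean order close to $\mu(T)$. The rooted mean is
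then bounded by two inductions, one for each limit; the second assigns ranks to the vertices and analyses
a recursively defined sequence of coefficients. Cambie, McCoy, Wagner and Yap \cite{CMWY}, following
Ralaivaosaona and Wagner \cite{RW18}, later compared the rooted and unrooted means with exponentially small
error, in the more general setting of $k$-trees, but they still use Haslegrave's first induction to bound
the rooted mean. More recently, Cambie, Wagner and Wang \cite{CWW26} showed that the density converges
along every Benjamini--Schramm convergent sequence of series-reduced trees of growing order.

Our proof needs no rooted mean, no choice of a central vertex and no induction. The vertices missed by a
subtree fall into branches, and a given branch with $k$ leaves is left out with probability less than
$2^{-k}$. Adding up over branches gives the lower bounds for both limits at once. The counting ideas have
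precedents in \cite{Has14}: pairing subtrees which differ in one leaf, counting the subtrees at a twig, and
obtaining $2^k$ subtrees from $k$ leaves. Our count of branches with a given number of leaves is the
analogue of the count there of vertices with a given rank. No earlier result is assumed.

\section{Weights and upper bounds}
Throughout, $T\in\mathcal{T}_3$ has $n$ vertices, $l$ leaves, $m=n-l$ internal vertices, $t$ twigs and $N$
subtrees, and $S$ is a uniformly random subtree. Since the degrees sum to $2n-2$,
\begin{equation}\label{degrees}
\sum_{v\text{ internal}}(d(v)-3)=2l-n-2.
\end{equation}
In particular $l\ge\frac n2+1\ge3$.

We let each leaf be accounted for by its neighbour. Give every leaf weight $0$, and give an internal vertex
$v$ with $a$ adjacent leaves weight $w(v)=1+\frac a2$. The weight of a set is the sum of the weights of its
vertices, so $w(V(T))=n-\frac l2$. Let
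\[
\Delta=\sum_v w(v)\,\Prob(v\notin S)
\]
be the expected weight missed by $S$.

\begin{lemma}\label{weights}
We have $0<\mu(T)-\left(n-\frac l2-\Delta\right)<\frac12$.
\end{lemma}
\begin{proof}
Let $x$ be a leaf with neighbour $v$. Exactly half of the subtrees containing $v$ contain $x$, and the only
other subtree containing $x$ is $\{x\}$. Hence $\Prob(x\in S)=\frac12\Prob(v\in S)+\frac1N$, and so
\[
\mu(T)=\sum_v\Prob(v\in S)=\sum_v w(v)\,\Prob(v\in S)+\frac lN=n-\frac l2-\Delta+\frac lN.
\]
The internal vertices together with any set of leaves form a subtree, so $N\ge2^l>2l$.
\end{proof}

\begin{lemma}\label{upper}
We have $\mu(T)<\frac{3n}4-\frac t4$.
\end{lemma}
\begin{proof}
By Lemma \ref{weights} and \eqref{degrees},
\begin{equation}\label{terms}
\mu(T)<\frac{3n}4-\sum_{v\text{ internal}}\left(\frac{d(v)-3}4+w(v)\,\Prob(v\notin S)\right).
\end{equation}
All terms of the sum are nonnegative, and a twig of degree at least four contributes at least $\frac14$.
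Suppose that $v$ is a twig of degree three, with neighbours $x,y,u$, where $x$ and $y$ are leaves. If
$\alpha$ subtrees contain $u$ but not $v$, then exactly $4(\alpha+1)$ subtrees contain $v$. At least
$\alpha+1$ subtrees avoid $v$, namely those $\alpha$ and $\{x\}$. Thus $\Prob(v\notin S)\ge\frac15$, and
since $w(v)\ge2$ this twig contributes at least $\frac25$.
\end{proof}

\section{Branches and lower bounds}
A \textit{branch} is the vertex set of a component of $T-e$, for some edge $e$. Its \textit{top} is the end
of $e$ which it contains. By the leaves and internal vertices of a branch we mean those of $T$ which lie in
it.

\begin{lemma}\label{lower}
We have $\Delta\le\min\left\{\frac25m,\frac74t\right\}+2n^22^{-n/4}$.
\end{lemma}
\begin{proof}
Each component of $T-S$ is joined to $S$ by exactly one edge, and so is a branch. Writing $p(B)$ for the
probability that the branch $B$ is a component of $T-S$, we therefore have
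\[
\Delta=\sum_B w(B)\,p(B).
\]
A branch consisting of a single leaf has weight $0$, so from now on we consider only branches whose top is
internal.

Let $B$ have $k$ leaves. A subtree which leaves out $B$ as a component can be extended in $2^k$ ways by
adding all the internal vertices of $B$ and any set of its leaves. The original subtree is recovered from
any of these by deleting $B$. Hence
\[
p(B)\le\frac1{2^k+1}.
\]
Call $B$ \textit{small} if $k<\frac l2$. There are fewer than $2n$ branches, each of weight at most $n$, and
$\frac l2>\frac n4$. So the branches which are not small contribute at most $2n^22^{-n/4}$ in total.

Now let $B$ be small. The edge leaving $B$ joins two internal vertices, since otherwise $k=l-1$. Viewed from
the top of $B$, each internal vertex of $B$ has at least two children, so there are at most $k-1$ such
vertices. It follows that $k\ge2$ and $w(B)\le k-1+\frac k2$, which gives
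\[
w(B)\,p(B)\le f(k):=\frac{3k-2}{2^{k+1}+2}.
\]
We finish by counting the small branches in two ways.

First, each of the $m-1$ edges between internal vertices gives at most one small branch. Also
$f(2)=\frac25$, $f(3)=\frac7{18}$, and $f(k)<(3k-2)2^{-k-1}\le\frac5{16}$ for $k\ge4$. So the small branches
contribute at most $\frac25m$.

Second, distinct small branches with the same number of leaves are disjoint. To see this, view $T$ from a
leaf which lies in neither; one exists because both are small. Each branch then consists of its top and all
descendants of its top, so the two are disjoint or nested. If they were nested, the top of the larger would
have at least two children, only one of which leads to the smaller, and so the larger would have more
leaves. Moreover, every small branch contains a twig, namely any of its internal vertices furthest from its
top. Thus for each $k$ at most $t$ small branches have $k$ leaves, and the small branches contribute at most
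\[
t\sum_{k\ge2}f(k)\le t\sum_{k\ge2}\frac{3k-2}{2^{k+1}}=\frac74t.\qedhere
\]
\end{proof}

Both characterisations now follow. In a sequence of distinct (that is, pairwise non-isomorphic) trees we
have $n\to\infty$, so the error term in Lemma \ref{lower} tends to $0$.

\begin{theorem}[Haslegrave \cite{Has14}]
Along a sequence of distinct trees $T\in\mathcal{T}_3$, we have $D(T)\to\frac12$ if and only if
$\frac ln\to1$.
\end{theorem}
\begin{proof}
Since $n-\frac l2=\frac n2+\frac m2$ and $0\le\Delta\le\frac25m+o(1)$, Lemma \ref{weights} gives
\[
\frac m{10n}-o(1)\le D(T)-\frac12\le\frac m{2n}+o(1).
\]
So $D(T)\to\frac12$ if and only if $\frac mn=1-\frac ln\to0$.
\end{proof}

\begin{theorem}[Haslegrave \cite{Has14}]
Along a sequence of distinct trees $T\in\mathcal{T}_3$, we have $D(T)\to\frac34$ if and only if
$\frac ln\to\frac12$ and $\frac tn\to0$.
\end{theorem}
\begin{proof}
Put $s=l-\frac n2$, which is positive by \eqref{degrees}. Since $n-\frac l2=\frac{3n}4-\frac s2$ and
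$0\le\Delta\le\frac74t+o(1)$, Lemmas \ref{weights} and \ref{upper} give
\[
\max\left\{\frac s{2n},\frac t{4n}\right\}-o(1)\le\frac34-D(T)\le\frac s{2n}+\frac{7t}{4n}+o(1).
\]
So $D(T)\to\frac34$ if and only if both $\frac sn$ and $\frac tn$ tend to $0$.
\end{proof}

\section{Final Remarks}
The argument also recovers the constants in \cite{Has14}. Lemmas \ref{weights} and \ref{lower} give
$\mu(T)\ge\frac n2+\frac m{10}-o(1)$, with the same coefficient $\frac1{10}$ as in Haslegrave's bound for the
rooted mean. His bound $\mu(T)<\frac{3n}4-\frac{2t}5$ needs just one more case in Lemma \ref{upper}. For a
twig $v$ of degree four the same count gives $\Prob(v\notin S)\ge\frac19$, so $v$ contributes at least
$\frac14+\frac52\cdot\frac19>\frac25$ to the sum in \eqref{terms}, while a twig of higher degree contributes
at least $\frac12$.

Of the Vince--Wang bounds, Lemma \ref{upper} gives $D(T)<\frac34$ for every $T\in\mathcal{T}_3$. Because of
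the error term in Lemma \ref{lower}, we obtain $D(T)\ge\frac12$ only for sufficiently large $n$; the two
theorems do not require it for small trees.

\end{document}
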